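\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\norm}[1]{\lVert #1\rVert}

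\title[Prescribing pointwise singular sets]{Prescribing the Pointwise Singular Sets of Fully Nonlinear Uniformly Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a viscosity solution $u$ of a uniformly elliptic equation $F(D^2u)=0$, let $\Sing(u)$ be the set of points near which $u$ is not $C^2$, and let $\Sigma_{2,\alpha}(u)$ be the set of points at which $u$ has no $C^{2,\alpha}$ expansion. Chu recently showed that in $\R^5$ every compact nowhere dense set is $\Sing(u)$ up to a countable set. In his examples all the sets $\Sigma_{2,\alpha}(u)$ are countable. He also proved that $\dimH\Sigma_{2,\alpha}(u)\le n-\varepsilon(1-\alpha)$ for every solution, and asked for the optimal dependence on $\alpha$.

We prescribe $\Sing(u)$ and the dimensions of all the sets $\Sigma_{2,\alpha}(u)$ at the same time. In dimensions $n\ge21$, for every nonempty closed set $K$ and every nondecreasing function $d\geq0$ with $d(\alpha)\le\dimH K-\varepsilon(1-\alpha)$ for some $\varepsilon>0$, there is a solution with $\Sing(u)=K$ and $\dimH\Sigma_{2,\alpha}(u)=d(\alpha)$ for all $\alpha\in[0,1)$. So in these dimensions monotonicity and Chu's bound are the only restrictions on the function $\alpha\mapsto\dimH\Sigma_{2,\alpha}(u)$. We also show that the factor $1-\alpha$ is of optimal order in every dimension $n\ge2$ and for every ellipticity ratio greater than one.
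\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and write $\Sym(n)$ for the real symmetric $n\times n$ matrices. An operator $F:\Sym(n)\to\R$ is \emph{uniformly elliptic} with constants $0<\lambda\le\Lambda$ if
\begin{equation}\label{eq:UE}
\lambda\tr M'\le F(M+M')-F(M)\le\Lambda\tr M'\quad\text{whenever }M'\ge0.
\end{equation}
We normalize $\lambda=1$, and study continuous viscosity solutions of
\begin{equation}\label{eq:main}
F(D^2u)=0\quad\text{in }B_1\subset\R^n.
\end{equation}
In the plane they are classical \cite{Nirenberg}. Nonclassical solutions were found by Nadirashvili--Vl\u{a}du\c{t} \cite{NV} in dimension twelve, by Nadirashvili--Tkachev--Vl\u{a}du\c{t} \cite{NTV} in dimension five, and very recently by Kim \cite{Kim} in dimension four. Further families appear in \cite{Chu2,Chu3}.

There are two natural ways to record where regularity fails. The relatively closed set $\Sing(u)$ consists of the points of $B_1$ having no neighborhood in which $u$ is $C^2$. For $0\le\alpha<1$, the \emph{pointwise singular set} $\Sigma_{2,\alpha}(u)$ consists of the points $x\in B_1$ for which no polynomial $q$ of degree at most two satisfies
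$$u(x+h)=q(h)+o(|h|^{2+\alpha})\quad\text{as }h\to0.$$
These sets increase with $\alpha$. For solutions, $\Sigma_{2,0}(u)$ is the set where $u$ is not twice differentiable \cite[Appendix B]{Chu}, and it has measure zero by a theorem of Trudinger \cite{Trudinger}.

When $F$ has a uniformly continuous derivative, Armstrong--Silvestre--Smart \cite{ASS} proved that $\Sing(u)$ and all the sets $\Sigma_{2,\alpha}(u)$ have dimension at most $n-\varepsilon$, with $\varepsilon>0$ independent of $\alpha$. Partial regularity for some nondifferentiable operators is obtained in \cite{GH,ST}. For general $F$, the closest earlier results are the following.

\begin{theorem}[Chu \cite{Chu}]\label{thm:chu}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $K\subset B_1\subset\R^5$ is nonempty, compact and nowhere dense, then some uniformly elliptic equation has a $C^{1,1}$ solution with $\Sing(u)=K\cup A$, where $A$ is countable and disjoint from $K$. For this solution, $\Sigma_{2,\alpha}(u)=A$ for all $\alpha\in[0,1)$.
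\item There is $\varepsilon_0=\varepsilon_0(n,\Lambda)\in(0,1]$ such that every solution of \eqref{eq:main} satisfies $\dimH\Sigma_{2,\alpha}(u)\le n-\varepsilon_0(1-\alpha)$ for all $\alpha\in[0,1)$.
\end{enumerate}
\end{theorem}

In (i), the solution is pointwise regular on all of $K$, and it is singular there only because $A$ accumulates at $K$. This leaves two questions, the second of which is posed in \cite{Chu}.

\begin{question}\label{Q1}
How much of a prescribed singular set can be pointwise singular?
\end{question}

\begin{question}\label{Q2}
Is the factor $1-\alpha$ in Theorem \ref{thm:chu}(ii) necessary? What is the optimal dependence of $\dimH\Sigma_{2,\alpha}(u)$ on $\alpha$?
\end{question}

\subsection{Prescribed singular sets with prescribed pointwise dimensions}
We use the convention $\dimH\varnothing=0$. Our main result is the following.

\begin{theorem}\label{thm:main}
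Let $n\ge21$ and $\varepsilon>0$. There is $\Lambda=\Lambda(n,\varepsilon)$ with the following property. Let $K\subset B_1$ be nonempty and relatively closed, and let $d:[0,1)\to[0,n]$ be nondecreasing with
\begin{equation}\label{eq:d}
d(\alpha)\le\max\{0,\ \dimH K-\varepsilon(1-\alpha)\}\quad\text{for all }\alpha\in[0,1).
\end{equation}
Then there are an operator $F$ with ellipticity constants $1,\Lambda$ and a viscosity solution $u$ of \eqref{eq:main} such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Sing(u)=K$, and $u$ is smooth in $B_1\setminus K$;
\item $\dimH\Sigma_{2,\alpha}(u)=d(\alpha)$ for every $\alpha\in[0,1)$;
\item if $d(0)=0$, then $u\in C^{1,1}(B_1)$.
\end{enumerate}
\end{theorem}

Taking $d$ constant, we see that for every $t<\dimH K$ some solution with $\Sing(u)=K$ fails to be twice differentiable on a $t$-dimensional subset of $K$. Taking $K=B_1$ and using Theorem \ref{thm:chu}(ii), we get a complete answer to Question \ref{Q2} in these dimensions.

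\begin{corollary}\label{cor:char}
Let $n\ge21$ and $d:[0,1)\to[0,n]$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some viscosity solution of some uniformly elliptic equation \eqref{eq:main} satisfies $\dimH\Sigma_{2,\alpha}(u)=d(\alpha)$ for all $\alpha\in[0,1)$.
\item The function $d$ is nondecreasing, and $d(\alpha)\le n-\varepsilon(1-\alpha)$ for some $\varepsilon>0$ and all $\alpha\in[0,1)$.
\end{enumerate}
In \textup{(a)}, one may also prescribe $\Sing(u)$ to be any relatively closed set of dimension $n$.
\end{corollary}

Let us outline the construction. As in \cite{NV}, it suffices to find a function whose Hessian differences are uniformly indefinite, and as in \cite{Chu} we perturb a cubic form. The difficulty is to make the Hessian grow by a large factor $G$ on a fraction $\kappa$ of the volume that does not depend on $G$. We split the coordinates into three groups. Suppose that, in some region, the diagonal block of the Hessian belonging to one group is traceless and determines the position. Then we can add a perturbation which oscillates rapidly in the other two groups, because that block keeps all Hessian differences indefinite. On a fixed fraction of the region, the perturbation creates a block of the same kind for the next group, $G$ times larger. We iterate cyclically and call the result a \emph{tower}. Small corrections allow us to translate a branch of a tower or to terminate it, and so to steer its limit set into $K$.

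Adding anisotropic oscillations scale after scale is an idea familiar from convex integration \cite{MS} and from Pli\'s's counterexample to unique continuation \cite{Plis}; see \cite{LST} for a recent counterexample for linear nondivergence equations. A drift of the Hessian along a fixed traceless matrix, which we use to separate the generations, also appears in \cite{Kim}.

\subsection{All dimensions and all ellipticity ratios}
A simpler building block gives a version of Theorem \ref{thm:main} in every dimension, for one large value of $\varepsilon$.

\begin{theorem}\label{thm:low}
Let $n\ge2$ and $\Lambda>1$. There is $\varepsilon_1=\varepsilon_1(n,\Lambda)>n$ such that, if $K$ and $d$ are as in Theorem \ref{thm:main} with $\varepsilon=\varepsilon_1$, then some equation with ellipticity constants $1,\Lambda$ has a solution $u\in C^2(B_1)$ which is smooth in $B_1\setminus K$ and satisfies
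$$\dimH\Sigma_{2,\alpha}(u)=d(\alpha)\quad\text{for every }\alpha\in[0,1).$$
If $n=5$ and $\Lambda$ exceeds an absolute constant, the same holds with $u\in C^2(B_1)$ replaced by $u\in C^{1,1}(B_1)$ and $\Sing(u)=K$.
\end{theorem}

\begin{corollary}\label{cor:order}
For every $n\ge2$, $\Lambda>1$ and $\alpha\in[0,1)$,
$$n-\varepsilon_1(1-\alpha)\le\sup_u\ \dimH\Sigma_{2,\alpha}(u)\le n-\varepsilon_0(1-\alpha),$$
where $u$ ranges over the solutions of all equations with ellipticity constants $1,\Lambda$. In particular, the factor $1-\alpha$ cannot be removed.
\end{corollary}

A similar linear law holds for the stretching exponents of planar quasiconformal maps \cite{AIPS}, where the extremal examples also come from iterating a model map on a Cantor set.

\begin{remark}
By Nirenberg's theorem, Corollary \ref{cor:char} is false for $n=2$. We do not prove it for $3\le n\le20$; the number $21$ comes from a dimension count in Lemma \ref{lem:profile}. We also do not determine the best constant in Corollary \ref{cor:order} for a given $\Lambda$, and we do not claim that \eqref{eq:d} is necessary when $\dimH K<n$.
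\end{remark}

Section \ref{sec:glue} contains two gluing lemmas, and Section \ref{sec:tower} constructs the towers. Section \ref{sec:cantor} places singularities on a subset of a given set. Theorems \ref{thm:main} and \ref{thm:low} are proved in Sections \ref{sec:main} and \ref{sec:low}.

We write $|M|$ for the Frobenius norm of $M$ and $\lambda_1(M)$ for its largest eigenvalue. Thus $\lambda_1(M)\ge c(n)|M|$ when $\tr M=0$. We fix a radial function $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$, and we put
$$\psi_{a,b}(x):=b^3\psi\bigl((x-a)/b\bigr).$$

\section{Admissible functions}\label{sec:glue}

Fix $\Lambda>1$, and let $\cM(M):=\max\{\tr(AM)\mid I\le A\le\Lambda I\}$ be Pucci's maximal operator. It is Lipschitz and subadditive, and it satisfies \eqref{eq:UE}.

\begin{definition}
Let $S\subset\R^n$ be a compact set of measure zero. A function $u\in C(\R^n)\cap C^\infty(\R^n\setminus S)$ is \emph{admissible off $S$} if, for every compact $K'\subset\R^n\setminus S$, there is $c>0$ such that
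\begin{equation}\label{eq:adm}
\cM\bigl(\pm(D^2u(x)-D^2u(y))\bigr)\ge c|x-y|\quad\text{for all }x\in K',\ y\notin S.
\end{equation}
If $S=\varnothing$, we call $u$ \emph{admissible}.
\end{definition}

Let $\cC$ be the open set of admissible cubic forms, that is, of those $T$ with $\cM(D^2T(e))>0$ for all $e\ne0$. The cubic Taylor term of an admissible function at a point outside $S$ lies in $\cC$. If $T$ is a cubic form and $T+\psi$ is admissible off $S$, then $T+\psi_{a,b}$ is admissible off $a+bS$.

\begin{lemma}\label{lem:glue}
Let $u$ be admissible off $S$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x_0\notin S$ and $\epsilon>0$, there is $\psi\in C_c^\infty(B_\epsilon(x_0))$ with $\norm\psi_{C^2}\le\epsilon$ such that $u+\psi$ is admissible off $S$ and $D^3(u+\psi)$ is constant near $x_0$.
\item Suppose that $D^3u=D^3T$ near a compact set $K'\subset\R^n\setminus S$, for a cubic form $T$. Then there is $\epsilon>0$ with the following property. If $\psi\in C^{1,1}$ is supported within distance $\epsilon$ of $K'$, if $\norm{D^2\psi}_\infty\le\epsilon$, and if $T+\psi$ is admissible off $S'\subset\supp\psi$, then $u+\psi$ is admissible off $S\cup S'$.
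\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p$ be the third order Taylor polynomial of $u$ at $x_0$, and let $\psi=\zeta((\cdot-x_0)/b)(p-u)$. Then $\norm\psi_{C^3}\le Cb$. For small $b$, the effect of $\psi$ is absorbed by \eqref{eq:adm} for a fixed closed ball around $x_0$.

(ii) Choose $r>0$ so that $D^3u=D^3T$ on the closed $3r$-neighborhood of $K'$, and so that this neighborhood misses $S$. Let $c$ be its constant in \eqref{eq:adm}, and let $\epsilon\le r$. Only pairs with one point in $\supp\psi$ need to be considered. If $|x-y|\le r$, the Hessian difference of $u+\psi$ equals that of $T+\psi$. If $|x-y|>r$, the left side of \eqref{eq:adm} for $u+\psi$ is at least $c|x-y|-C\epsilon$, which exceeds $c|x-y|/2$ for small $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:path}
For $T,T'\in\cC$, there is $\Psi\in C_c^\infty(B_1)$ such that $T+\Psi$ is admissible and $D^3(T+\Psi)=D^3T'$ near $0$. Moreover, there is $L\ge3$ such that $T+\sum_{a\in\cA}\Psi_{a,b}$ is admissible for every $b>0$ and every finite $Lb$-separated set $\cA$.
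\end{lemma}

\begin{proof}
We first show that $\cC$ is path connected. Call $T$ \emph{nondegenerate} if $D^2T(e)\ne0$ for all $e\ne0$. A nondegenerate $T$ with $\tr(AD^2T)\equiv0$ for some $I<A<\Lambda I$ lies in $\cC$. Conversely, let $T\in\cC$. The linear map $A\mapsto D\tr(AD^2T)\in\R^n$ sends $\{I\le A\le\Lambda I\}$ onto a convex set whose support function $\cM(D^2T(\cdot))$ is positive. So $0$ is an interior point of the image, and it comes from some $A$ with $I<A<\Lambda I$. Let $A_t$ be the segment from $A$ to $\frac{1+\Lambda}2I$. The forms $T(A^{1/2}A_t^{-1/2}x)$ are annihilated by $\tr(A_tD^2)$, so they join $T$ within $\cC$ to a nondegenerate harmonic form.

Among harmonic cubic forms, those independent of a given direction form a subspace of codimension $n(n+1)/2-1$. For $n\ge3$, the degenerate ones therefore form a closed semialgebraic set of codimension at least $n(n-1)/2\ge2$. For $n=2$, they form the origin of a plane. In both cases the complement is nonempty and connected.

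If $T$ stays in a compact subset of $\cC$ and $T'-T$ is small enough, then $\Psi=\zeta(T'-T)$ has the first property. In general, subdivide a path from $T$ to $T'$ and apply Lemma \ref{lem:glue}(ii) finitely many times with $K'=\{0\}$.

For the last assertion, a pair of points involves two different bumps only if $|x-y|\ge(L-2)b$. The bumps have Hessian at most $Cb$, so for large $L$ they are absorbed by \eqref{eq:adm} for $T$.
\end{proof}

\section{Towers}\label{sec:tower}

In this section $n\ge21$. Split the coordinates into three groups, $\R^n=X_0\oplus X_1\oplus X_2$, with $\dim X_i\ge m:=\lfloor n/3\rfloor\ge7$. Objects attached to the groups are indexed modulo $3$. Let $\pi_i$ be the projection onto $X_i$, and let $[M]_i$ be the diagonal block of $M$ on $X_i$. Fix two coordinates $s_i,t_i$ of $X_i$, and put $Q_i:=(s_i^2-t_i^2)/2$.

\subsection{The profile}

\begin{lemma}\label{lem:profile}
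There are $\rho\in(0,1/4)$, $c_0>0$, cubic forms $R_i$ and functions $\phi_i\in C_c^\infty(B_1)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each monomial of $R_i$ has degree at least two in the variables of $X_i$. The linear map $\beta_i(x):=[D^2R_i(x)]_i$ is injective on $\R^n$. Its values are traceless, and their $s_is_i$ and $t_it_i$ entries vanish.
\item $\phi_i=Q_i+R_i$ on $B_\rho$.
\item $\lambda_1\bigl(\pm[\theta D^2\phi_i(z)-D^2Q_i]_i\bigr)\ge c_0$ whenever $|z|\ge\rho$ and $0\le\theta\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $i$. The harmonic quadratic forms on $X$ without $s^2$ and $t^2$ terms form a space of dimension at least $m(m+1)/2-3\ge3m+2\ge n$. Let $R^0$ be the third elementary symmetric polynomial in the coordinates of $X$. Its partial derivatives lie in this space and are linearly independent. Complete them to an independent family by adding one form $q_j$ for each coordinate $x_j$ outside $X$. Then $R:=\epsilon(R^0+\sum_jx_jq_j)$ satisfies (a) for every $\epsilon>0$.

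Choose a smooth function $g>0$ on $(0,\infty)$ with $g=1$ on $[1/2,\infty)$, such that $p:=rg'/g$ satisfies $0\le p\le3/2$, $|rp'|\le1/4$, and $p=3/2$ near $0$. Let $v_0:=g(r)Q$, where $r=|z|$. Writing $y=s^2/r^2$, we compute
$$\frac{\partial_{ss}v_0}{g}=1+2py+\frac Q{r^2}\bigl(p+y(p^2-2p+rp')\bigr)\ge1-\frac p2-\frac{|rp'|}2\ge\frac18,$$
since $|Q|\le r^2/2$ and $|p^2-2p|\le2p$. By symmetry, $\partial_{tt}v_0\le-g/8$. Put
$$v:=\bigl(1-\zeta(z/2\rho)\bigr)v_0,\qquad\phi:=Q-v+\zeta R.$$
Then $\phi\in C_c^\infty(B_1)$, (b) holds, and $\theta\phi-Q=-(1-\theta)Q-\theta v+\theta\zeta R$.

Let $|z|\ge2\rho$, so that $v=v_0$ near $z$. The derivatives $\partial_{ss}(\zeta R)$ and $\partial_{tt}(\zeta R)$ vanish on $B_{1/2}$ and are $O(\epsilon)$ elsewhere. For small $\epsilon$, independent of $\rho$, the $ss$ entry of $D^2(\theta\phi-Q)$ is therefore negative and its $tt$ entry is positive.

Let $\rho\le|z|\le2\rho$. The block in (c) is $-(1-\theta)[D^2Q]+\theta\beta(z)+O(\theta\rho^{3/2})$. The first two terms are traceless and orthogonal, and their sum has norm at least $c(1-\theta+\theta\epsilon\rho)$. So the block is indefinite if $\rho$ is small. Compactness now gives $c_0$.
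\end{proof}

By (a), $[D^2R_i]_j=0$ for $j\ne i$, and the off-diagonal block $\pi_iD^2R_i(x)\pi_j$ depends only on $\pi_ix$. Hence, for $i\ne j$, the space
$$\cV_{ij}:=\{\pi_i(D^2R_i(x)+D^2R_j(y))\pi_j\mid x,y\in\R^n\}$$
has dimension at most $\dim X_i+\dim X_j$. Let $\cV$ be the space of $H\in\Sym(n)$ such that
$$[H]_i\in\R[D^2Q_i]_i\oplus\beta_i(\R^n)\quad\text{and}\quad\pi_iH\pi_j\in\cV_{ij}\quad\text{for all }i\ne j.$$
We call the coefficient of $[D^2Q_i]_i$ the \emph{$Q_i$-component} of $H$. The space $\cV$ consists of traceless matrices and contains the Hessians of $Q_i$ and $R_i$. It is invariant under $H\mapsto\Gamma H\Gamma$ whenever $\Gamma$ is a linear combination of the $\pi_i$.

Since $\dim X_i\cdot\dim X_j\ge m^2\ge n$, a generic trilinear form $P$ on $X_0\times X_1\times X_2$ satisfies $\pi_iD^2P(x)\pi_j\notin\cV_{ij}$ whenever $\{i,j,k\}=\{0,1,2\}$ and $\pi_kx\ne0$. Fix such a $P$, viewed as a cubic form on $\R^n$. Then $P$ is nondegenerate, $[D^2P]_i=0$, and
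\begin{equation}\label{eq:transversal}
|H|+|D^2P(x)|\le C|H+D^2P(x)|\quad\text{for all }H\in\cV,\ x\in\R^n.
\end{equation}
We will multiply $P$ by a large number, which does not change this $C$.

\subsection{Definition of a tower}
We use small parameters $\omega_0,\sigma,\eta$, depending only on $n$ and the profile, and a large integer $N$ chosen after them. In this section $c$, $C$ and $O(\cdot)$ are independent of these four parameters, while $C_N$ may depend on all of them. Put
\begin{gather*}
\mu:=\sigma N^{-2},\qquad G:=\eta\sigma N,\qquad\tau:=(1-G^{-3})^{-1},\qquad\vartheta:=(1-\mu^3G^{-3})^{-1},\\
\Gamma_l:=\pi_l+N^{-1}\pi_{l+1}+N^{-2}\pi_{l+2},\qquad J_l:=\sigma^{-1}\bigl(\pi_l+N^3(I-\pi_l)\bigr).
\end{gather*}
Then $G$ is large, $G\mu$ is small, and $J_l\Gamma_l=\mu^{-1}\Gamma_{l+1}$. Let $\chi$ equal $1$ on $[0,\omega_0]$, equal $0$ on $[2\omega_0,\infty)$, and be linear in between. For $\omega\ge0$, put
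$$\phi_l^\omega:=\chi(\omega)(\phi_l-3\omega\zeta Q_l).$$

A \emph{cell} of generation $l$ is an ellipsoid $\{|z|\le1\}$, where $z=\mu^{-l}\Gamma_l(x-a)$ for some center $a$. Its \emph{core} is $\{|z|<\rho\}$. We define families of disjoint cells and functions $U_l\in C_c^\infty(B_{N^2})$ inductively, maintaining the following property.

\medskip
\noindent\textbf{Property (I).} On the core of each cell of generation $l$, the function $U_l$ is a cubic polynomial with Hessian in $\cV$. For $j=l-2,l-1,l$,
\begin{equation}\label{eq:reading}
[D^2U_l(x)]_j=G^j\bigl((\tau-\omega_j)[D^2Q_j]_j+\vartheta\beta_j(\xi_j(x))\bigr),
\end{equation}
where $\omega_j\ge0$ is a constant and $\xi_j$ is an affine map, both depending on the cell. Call the cell \emph{fertile} if $\omega_l<2\omega_0$. In a fertile cell, $\xi_j$ has linear part $\mu^{-j}\Gamma_j$, and $|\xi_l-z|\le C/G$.

\medskip
There is one cell of generation $0$, with $z=\Gamma_0x$. Let
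$$U_0:=\zeta(z)\sum_{j=-2}^0G^j\mu^{2j}(\tau Q_j+\vartheta R_j)(\mu^{-j}\Gamma_jx).$$
Property (I) holds with $\omega_j=0$ and $\xi_j=\mu^{-j}\Gamma_jx$. On the core we have $|\xi_j|\le1$, and hence $|D^2U_0|\le C$ there.

A fertile cell of generation $l$ has one \emph{child} for each $k$ in
$$\mathcal D_l:=\{k\in4\Z^n\mid\pi_lk=0,\ |k|\le N^3\},$$
namely the cell of generation $l+1$ with coordinate $z':=J_l\xi_l(x)-k$. Other cells have no children. The children are disjoint, and $|\xi_l|\le2\sigma$ on each of them. Taking $\sigma\le\rho/8$ and $N$ large, they lie in $\{|z|\le\rho/2\}$. Together they fill a fraction
$$\#\mathcal D_l/\det J_l\ge\kappa:=c\sigma^n$$
of the volume of their parent. Note that $\kappa$ does not depend on $N$.

We obtain $U_{l+1}$ from $U_l$ by adding, for each child, the function
\begin{equation}\label{eq:add}
G^{l+1}\mu^{2(l+1)}\phi_{l+1}^{\omega_l}(z')+\zeta(z')q(x).
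\end{equation}
The \emph{correction} $q$ is a quadratic form centered at the center of the child. It may be chosen freely in each child, subject to three conditions: $D^2q\in\cV$, the $Q_j$-components of $D^2q$ are nonpositive, and $|D^2q|\le\eta_N\mu^{l+1}$. Here $\eta_N>0$ is fixed so small that
\begin{equation}\label{eq:corr}
|D^i(\zeta(z')q)|\le\mu^{(3-i)(l+1)}\quad\text{for }0\le i\le3.
\end{equation}
It follows that
\begin{equation}\label{eq:sizes}
|D^i(U_l-U_{l-1})|\le CG^l\mu^{(2-i)l}\quad\text{for }0\le i\le3,\ l\ge1.
\end{equation}

Let us verify Property (I) on the core of a child. There $\phi_{l+1}^{\omega_l}=\chi(\omega_l)((1-3\omega_l)Q_{l+1}+R_{l+1})$. So the blocks $l-1$ and $l$ change only by the constant $D^2q$. For the block $l+1\equiv l-2$, the identity $\tau=1+G^{-3}\tau$ gives
\begin{equation}\label{eq:triple}
\omega_{l+1}\ge1-\chi(\omega_l)(1-3\omega_l)\ge3\omega_l.
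\end{equation}
If the child is fertile, then $\omega_l<\omega_0$, and so $\chi(\omega_l)=1$. The linear part of $\vartheta\xi_{l+1}$ is then $1+\vartheta\mu^3G^{-3}=\vartheta$ times that of $z'$. Finally, $|D^2U_l|+|D^2q|\le CG^l$ on the child by \eqref{eq:sizes}, which gives $\xi_{l+1}=z'+O(1/G)$.

We call $U_l$ a \emph{tower stopped at generation $l$}, and the uniform limit $U_\infty$ an \emph{infinite tower}. We record three facts about corrections.

\begin{enumerate}[label=\textup{(T\arabic*)}]
\item If the corrections of a cell and of its ancestors have zero $Q_j$-components, then all the $\omega_j$ vanish in that cell. In particular it is fertile.
\item \emph{Termination.} If a cell of generation $l$ has the correction $D^2q=-\epsilon D^2Q_l$ with $\epsilon>0$, then $\omega_l>0$. By \eqref{eq:triple}, it has only finitely many descendants.
\item \emph{Translation.} Suppose that a cell of generation $l\ge1$ and its descendants have zero corrections. Give the cell the correction $D^2q=-\partial_eD^2U_l$, computed on its core. This matrix has zero $Q_j$-components and norm at most $C(G/\mu)^l|e|$, so it is allowed if $|e|\le c\eta_N\mu^{2l}G^{-l}$. On the core, it replaces the affine function $D^2U_l(x)$ by $D^2U_l(x-e)$. This affine function determines the descendants, so all of them are translated by $e$.
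\end{enumerate}

The essential feature of the construction is that, apart from corrections, the new Hessian is a function of the old one. On the core of any cell of generation $l$, the first terms in \eqref{eq:add} contribute the Hessian $W_{l+1}(\xi_l(x),\omega_l)$, where
$$W_{l+1}(\xi,\omega):=G^{l+1}\sum_{k\in\mathcal D_l}\Gamma_{l+1}D^2\phi_{l+1}^\omega(J_l\xi-k)\Gamma_{l+1}.$$
This is also true in an infertile cell, where $\phi_{l+1}^{\omega_l}=0$. The formula makes sense for all $l\in\Z$, and $W_{l+3}=G^3W_l$. Since $\Gamma_{l+1}=N^{-2}$ on $X_l$, we have, for $N$ large,
\begin{equation}\label{eq:W}
\begin{gathered}
\operatorname{Lip}W_{l+1}\le C_NG^l,\qquad|[W_{l+1}]_l|\le CG^{l+1}N^{-4}\le CG^{l-1},\\
\operatorname{Lip}[W_{l+1}]_l\le CG^{l+1}N^{-4}(N^3/\sigma+1/\omega_0)\le C\eta G^l.
\end{gathered}
\end{equation}

\subsection{The estimate for Hessian differences}
We need to treat many towers of different sizes at once.

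\begin{proposition}\label{prop:tower}
Let $\varepsilon>0$. The parameters, the form $P$, and $\Lambda>1$ can be chosen, depending only on $n$ and $\varepsilon$, so that
\begin{equation}\label{eq:efficient}
9\log(1/\kappa)<\varepsilon\log G
\end{equation}
and the following holds. Let $\ell\in\Z\cup\{\infty\}$, and let $\cA\subset\R^n$ be at most countable. For $a\in\cA$, let $b_a=G^{l_a}$ with $l_a\in3\Z$ and $l_a\le\ell$, and let $U^a$ be a tower stopped at generation $\ell-l_a$. Assume that $|a-a'|\ge3N^2\max\{b_a,b_{a'}\}$ for $a\ne a'$, and put
$$V:=\sum_{a\in\cA}(U^a)_{a,b_a},\qquad u:=P+V.$$
If $x$ and $x'$ have neighborhoods meeting only finitely many of the rescaled cells, then
$$\cM\bigl(D^2u(x)-D^2u(x')\bigr)\ge|x-x'|.$$
\end{proposition}

\begin{proof}
Condition \eqref{eq:efficient} holds for large $N$. Once all the parameters are fixed, we multiply $P$ by a constant so that $|D^2P(y)|\ge\Theta|y|$, with $\Theta\ge1$ large. The constants below do not depend on $\Theta$. Put
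$$Z:=D^2P(x-x'),\qquad\Delta:=D^2V(x)-D^2V(x'),\qquad\gamma:=\min_\pm\lambda_1\bigl(\pm(Z+\Delta)\bigr).$$
It suffices to prove
\begin{equation}\label{eq:goal}
|Z|+|\Delta|\le C_N\gamma.
\end{equation}
Indeed, for $\Lambda$ large this gives $\cM(Z+\Delta)\ge\Lambda\gamma-n|Z+\Delta|\ge|Z|\ge|x-x'|$.

Give a cell of generation $j$ of $U^a$ the \emph{level} $l_a+j$. The rescaling multiplies Hessians by $G^{l_a}$ and preserves third derivatives. Since $l_a\in3\Z$, formula \eqref{eq:reading} and the formula for $W$ hold for $V$ with levels in place of generations. The balls $B^a:=\overline B(a,N^2b_a)$ are disjoint. The level of a point of $B^a$ is the largest level of a cell containing it, or $l_a$ if there is none. Points outside these balls have level $-\infty$.

By symmetry, we may assume that $x'$ has finite level $l$ and that $x$ has level at most $l$. Then $|D^2V|\le C_NG^l$ at both points. Fix $l_*\ge2$ with $\norm{D^2U_0}_\infty\le G^{l_*-1}$.

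\emph{Case 1. One of the points lies in a ball $B^a$ with $l_a\ge l-l_*$.} If the other point lies in a different ball, then $|x-x'|\ge b_a$ and $|\Delta|\le C_Nb_a$. If not, $\Delta$ is a Hessian difference of a single tower stopped at generation at most $l_*$, whose third derivatives are at most $C_N$. Either way $|\Delta|\le C_N|x-x'|\le C_N|Z|/\Theta$. Since $Z$ is traceless, \eqref{eq:goal} follows for large $\Theta$.

From now on we exclude Case 1. Then $x'$ lies in a cell of level $l$, and hence in the core of a fertile cell of level $l-1$.

\emph{Case 2. The point $x$ also lies in the core of a cell of level $l-1$.} Let $H,H'\in\cV$ be the Hessians at $x,x'$ of the terms of level at most $l-1$. Let $(\xi,\omega)$ and $(\xi',\omega')$ be read from their blocks $l-1$ by \eqref{eq:reading}. Put $W:=W_l(\xi,\omega)$ and $W':=W_l(\xi',\omega')$. The corrections of level $l$ have disjoint supports, and their third derivatives are at most $1$ by \eqref{eq:corr}. Therefore
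$$|\Delta-(H-H')-(W-W')|\le|x-x'|.$$
So for one choice of the sign,
\begin{equation}\label{eq:case2}
\lambda_1\bigl(\pm(Z+H-H'+W-W')\bigr)\le\gamma':=\gamma+|x-x'|.
\end{equation}
Restrict this to $X_{l-1}$, where $Z$ vanishes. Put $\delta:=|\xi-\xi'|+|\omega-\omega'|$. The block $[H-H']_{l-1}$ is traceless with norm at least $cG^{l-1}\delta$. By \eqref{eq:W}, $|[W-W']_{l-1}|\le C\eta G^{l-1}\delta$. For small $\eta$ we conclude that $G^{l-1}\delta\le C\gamma'$, and hence $|W-W'|\le C_N\gamma'$.

Since $Z+H-H'$ is traceless, \eqref{eq:case2} now gives $|Z+H-H'|\le C_N\gamma'$. By \eqref{eq:transversal},
$$|Z|+|\Delta|\le C_N(\gamma+|x-x'|)\le C_N\gamma+C_N|Z|/\Theta,$$
and \eqref{eq:goal} follows for large $\Theta$.

\emph{Case 3. The point $x$ lies in no core of level $l-1$.} Then $x$ has level at most $l-1$. At both points, the corrections and the terms of level at most $l-2$ have total Hessian $O(G^{l-2})$. This follows from \eqref{eq:corr}, \eqref{eq:sizes} and the choice of $l_*$. Hence
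$$[D^2V(x)]_{l-1}=G^{l-1}\bigl([\theta D^2\phi_{l-1}(z)]_{l-1}+O(\omega_0+1/G)\bigr)$$
for some $|z|\ge\rho$ and $\theta\in[0,1]$. Here $\theta=0$ if $x$ lies in no cell of level $l-1$. At $x'$ we have $\omega'<2\omega_0$ and $|\xi'|\le2\sigma$. So \eqref{eq:reading} and \eqref{eq:W} give
$$[D^2V(x')]_{l-1}=G^{l-1}\bigl([D^2Q_{l-1}]_{l-1}+O(\omega_0+\sigma+1/G)\bigr).$$
For $\omega_0,\sigma$ small and $N$ large, Lemma \ref{lem:profile}(c) yields $\gamma\ge c_0G^{l-1}/2$. Thus $|\Delta|\le C_NG^l\le C_N\gamma$. Since $Z$ is traceless, also $|Z|\le C(\gamma+|\Delta|)$. This proves \eqref{eq:goal}.
\end{proof}

As a first application we obtain a point singularity. We say that a Hessian \emph{oscillates at $x_0$} if its essential oscillation on $B_r(x_0)$ has a positive limit as $r\to0$.

\begin{corollary}\label{cor:point}
There is a compactly supported $\psi\in C^{1,1}(\R^n)$ such that $P+\psi$ is admissible off $\{0\}$ and $D^2\psi$ oscillates at $0$.
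\end{corollary}

\begin{proof}
Take $\ell=0$, radii $b_j=G^{-3j}$ and centers $a_j=6N^2b_je_1$ for $j\ge1$, with no corrections. Let $\psi=V$. The towers are smooth, have disjoint supports accumulating only at $0$, and have Hessians bounded by $C_N$. On the cores of level $0$ in every tower, $\partial_{s_0s_0}\psi=\tau\ge1$. Between the towers, $\psi=0$.
\end{proof}

\section{Singularities on a subset of a given set}\label{sec:cantor}

Call $\nu$ an \emph{$s$-measure} if it is a compactly supported probability measure with $\nu(B(x,r))\le Cr^s$ for all balls. We use three standard facts \cite[Chapter 8]{Mattila}. The support of an $s$-measure has dimension at least $s$. A Borel set of dimension greater than $s$ contains the support of an $s$-measure (Frostman). A compact set of dimension greater than $t$ contains a compact set of dimension exactly $t$ (Besicovitch).

\begin{lemma}\label{lem:mass}
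Let $\nu_0$ be an $s$-measure, and let $0<t<s$. For $j\ge1$, let $\nu_j\ll\nu_{j-1}$ be probability measures such that
$$\nu_j\le M_j\nu_0\quad\text{and}\quad\nu_j(B(x,r))\le\nu_{j-1}(B(x,r+\delta_j))\quad\text{for all }x,r.$$
If $\delta_{j+1}\le\delta_j/2$ and $\sup_jM_j\delta_j^{s-t}<\infty$, then $\dimH\bigcap_j\supp\nu_j\ge t$.
\end{lemma}

\begin{proof}
Any weak limit $\nu$ of the $\nu_j$ is supported in this intersection. If $\delta_{j+1}\le r<\delta_j$, then $\nu(B(x,r))\le\nu_j(B(x,3r))\le CM_jr^s\le Cr^t$. So $\nu$ is a $t$-measure.
\end{proof}

\subsection{Failure of twice differentiability}

\begin{proposition}\label{prop:zero}
In the setting of Proposition \ref{prop:tower}, let $\nu$ be an $s$-measure supported in $B_1$, and let $t>0$ satisfy
$$(s-t)\log(1/\mu)>9\log(1/\kappa).$$
Then there are a compact set $E\subset\supp\nu$ of dimension $t$ and $\psi\in C_c(B_1)$ such that $P+\psi$ is admissible off $E$. Moreover, for each $x\in E$, the quotient
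\begin{equation}\label{eq:second}
|h|^{-2}\bigl(\psi(x+h)+\psi(x-h)-2\psi(x)\bigr)
\end{equation}
has upper limit $+\infty$ and lower limit $-\infty$ as $h\to0$.
\end{proposition}

\begin{proof}
Fix $t'>t$ satisfying the same inequality. Let $l_j:=3^jl_0$ with $l_0$ large. The function $\psi$ will be $(U_\infty)_{a,b}$ for one infinite tower, with $b\in G^{3\Z}$. Start with zero corrections. Choose $b$ small and $a$ so that the tower is supported in $B_1$ and some cell of generation $l_1$ has positive $\nu$-measure. We work in the coordinates of the tower, and let $\nu_0$ be the normalized restriction of $\nu$ to that cell.

\medskip
\noindent\textbf{Step 1. Steering.} Suppose that only generations $l_0,\dots,l_{j-1}$ have received corrections, all of type (T3), and that $\nu_j$ is supported on the cells of generation $l_{j+1}$. Let $\Omega$ be a cell of generation $l_j$ with $\nu_j(\Omega)>0$, and let $\Omega^*$ be the union of its descendants of generation $l_{j+2}$.

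Every $x\in\Omega\cap\supp\nu_j$ lies in a cell of generation $l_{j+1}$. That cell has diameter $\varrho:=2N^2\mu^{l_{j+1}}$, and by (T1) the set $\Omega^*$ fills a fraction at least $\kappa^{l_{j+2}-l_{j+1}}$ of it. Hence $x\in\Omega^*+e$ for a fraction at least $C_N^{-1}\kappa^{l_{j+2}-l_{j+1}}$ of the vectors $e\in B_\varrho$. By Fubini's theorem, some $e\in B_\varrho$ satisfies
$$\nu_j\bigl(\Omega\cap(\Omega^*+e)\bigr)\ge C_N^{-1}\kappa^{l_{j+2}-l_{j+1}}\nu_j(\Omega).$$
Since $G\mu<1$ and $l_0$ is large, we have $\varrho=2N^2\mu^{3l_j}\le c\eta_N\mu^{2l_j}G^{-l_j}$. So we may use (T3) to translate the descendants of $\Omega$ by $e$. On $\Omega$, let $\nu_{j+1}$ be the restriction of $\nu_j$ to $\Omega^*+e$, multiplied by a constant so that $\nu_{j+1}(\Omega)=\nu_j(\Omega)$.

Lemma \ref{lem:mass} applies with exponent $t'$, with $M_{j+1}=C_N^{j+1}\kappa^{-9l_j}$ and $\delta_{j+1}=2N^2\mu^{l_j}$. Thus $\bigcap_j\supp\nu_j$ contains a compact set $E$ of dimension $t$. Each cell moves only finitely many times, and every point of $E$ lies in a cell of each generation of the resulting tower.

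\medskip
\noindent\textbf{Step 2. Pruning.} Consider each cell that misses $E$ while its parent meets $E$. Replace its correction by one of type (T2), and give its descendants zero corrections. The cells meeting $E$ do not change, and every other cell now has finitely many descendants. So the cells are locally finite off $E$, and $P+\psi$ is admissible off $E$ by Proposition \ref{prop:tower}.

\medskip
\noindent\textbf{Step 3. Second differences.} Let $x\in E$. In its cell of generation $l$, we have $|z(x)|\le\rho/2$, and $\omega_l=0$ by (T1). Let $h$ have length $\rho\mu^l/4$ and point in the direction of $s_l$. Then $x\pm h$ lie in the core, and the quotient \eqref{eq:second} for $U_l$ equals $\tau G^l$. By \eqref{eq:sizes}, the later generations change it by at most $CG\mu^2G^l$, which is less than $G^l/2$ since $N$ is large. In the direction of $t_l$, we get $-\tau G^l$ instead.
\end{proof}

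\subsection{Failure of $C^{2,\alpha}$ expansions}
In this subsection $n\ge2$ and $\Lambda>1$ are arbitrary.

\begin{definition}
Let $P\in\cC$, let $\mu,\kappa\in(0,1)$, and let $G>\mu$. An \emph{amplifier} for $P$ with parameters $(G,\mu,\kappa)$ is a sequence of functions $\Phi_k\in C_c^\infty(B_1)$, compact sets $Y_k\subset B_1$ and cubic forms $T_k$ with the following properties. All constants are independent of $k$.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $P+\sum_{a\in\cA}(\Phi_k)_{a,b}$ is admissible for every $b>0$ and every finite $3b$-separated set $\cA$.
\item $|Y_k|\ge c\kappa^k$, $|D^3T_k|\ge c(G/\mu)^k$, and $D^3(P+\Phi_k)=D^3T_k$ within distance $c\mu^k$ of $Y_k$.
\item $[D^2\Phi_k]_{C^{0,\gamma}}\le C_\gamma(G\mu^{-\gamma})^k$ whenever $0<\gamma<1$ and $G\mu^{-\gamma}>1$.
\end{enumerate}
\end{definition}

The tower without corrections is an amplifier. Indeed, take $\Phi_k=(U_k)_{0,N^{-2}}$, and let $Y_k$ be the rescaled union of the sets $\{|z|\le\rho/2\}$ of generation $k$. After a dilation, (A1) is Proposition \ref{prop:tower} with all $l_a=0$. The third derivatives of $U_k$ are the same on all cores of generation $k$, so (A2) follows from Property (I). Finally, (A3) follows from \eqref{eq:sizes} by interpolation.

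\begin{lemma}\label{lem:thin}
Let $\nu$ be a compactly supported probability measure, let $Y\subset B_1$ be compact with $|Y|>0$, and let $L\ge3$ and $b>0$. There are a finite $Lb$-separated set $\cA$ and a probability measure $\nu'$ which is supported on the sets $a+bY$, $a\in\cA$, gives positive mass to each of them, and satisfies
$$\nu'\le C_L|Y|^{-1}\nu\quad\text{and}\quad\nu'(B(x,r))\le\nu(B(x,r+C_Lb))\quad\text{for all }x,r.$$
Here $C_L$ depends only on $n$ and $L$.
\end{lemma}

\begin{proof}
Consider the cubes of positive mass in a grid of half-open cubes of side $b$. Select one of largest mass, and let its cluster consist of all the cubes within distance $(L+2)b$ of it. Remove the cluster and repeat. The cluster of a selected cube $\Omega$ has mass at most $C_L\nu(\Omega)$. By Fubini's theorem, there is a point $a$ within distance $b$ of $\Omega$ such that $\nu(\Omega\cap(a+bY))\ge3^{-n}|Y|\nu(\Omega)$. Let $\cA$ consist of these points. On $\Omega\cap(a+bY)$, let $\nu'$ be the multiple of $\nu$ that has the mass of the cluster.
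\end{proof}

\begin{proposition}\label{prop:alpha}
Suppose that $P$ has an amplifier with parameters $(G,\mu,\kappa)$. Let $0<\alpha<1$ and $0<t<s$ satisfy
\begin{equation}\label{eq:loss}
(s-t)\log(G\mu^{-\alpha})>(1-\alpha)\log(1/\kappa).
\end{equation}
Let $u$ be admissible off $S$, let $\nu$ be an $s$-measure, let $x_0\in\supp\nu\setminus S$, and let $\epsilon>0$. Then there are $\psi\in C^2_c(B_\epsilon(x_0)\setminus S)$ with $\norm\psi_{C^2}\le\epsilon$ and a compact set $E\subset\supp\nu\cap\supp\psi$ of dimension $t$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u+\psi$ is admissible off $S\cup E$;
\item $\psi$ is smooth off $E$, and $\psi\in C^{2,\gamma}$ for every $\gamma<\alpha$;
\item $\psi$ has no $C^{2,\alpha}$ expansion at any point of $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:glue}(i), we may assume that $D^3u=D^3T^0$ on a closed ball $B\subset B_\epsilon(x_0)\setminus S$ centered at $x_0$, where $T^0\in\cC$. Let $\nu_0$ be the normalized restriction of $\nu$ to the concentric ball of half the radius. Fix $t'>t$ satisfying \eqref{eq:loss}, and fix $\gamma_j\uparrow\alpha$ with $G\mu^{-\gamma_j}>1$.

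\medskip
\noindent\textbf{Step 1. The iteration.} Starting from $u_0=u$, we construct functions $u_j=u_{j-1}+\psi_j$ admissible off $S$, measures $\nu_j$, and forms $T^j\in\cC$ such that $D^3u_j=D^3T^j$ near $\supp\nu_j$. Each step uses a profile $\Psi_j$, a set $Y$, a separation constant $L$ and a radius $b_j$.

For odd $j$, let $T^j=P$. Take $\Psi_j$ and $L$ from Lemma \ref{lem:path} for the pair $T^{j-1},P$. Let $Y$ be a closed ball near which $D^3(T^{j-1}+\Psi_j)=D^3P$, and let $b_j$ be small.

For even $j$, take $k=k_j$ large, and let $\Psi_j=\Phi_k$, $Y=Y_k$, $T^j=T_k$, $L=3$, and
$$b_j:=(G\mu^{-\alpha})^{-k/(1-\alpha)},\qquad r_j:=b_j\mu^k.$$
Then $(G/\mu)^k=r_j^{\alpha-1}$.

In both cases, apply Lemma \ref{lem:thin} to $\nu_{j-1}$ to obtain $\cA_j$ and $\nu_j$, and put
$$\psi_j:=\sum_{a\in\cA_j}(\Psi_j)_{a,b_j},\qquad M_j:=C_L|Y|^{-1}M_{j-1},\qquad\delta_j:=C_Lb_j,$$
with $M_0=1$. We call $\overline B(a,b_j)$, $a\in\cA_j$, the balls of step $j$.

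We claim that $\norm{\psi_j}_{C^{2,\gamma_j}}$ and $M_j\delta_j^{s-t'}$ tend to zero as $b_j\to0$, the earlier steps being fixed. For odd $j$ this is clear. For even $j$, (A3) gives $[D^2\psi_j]_{C^{0,\gamma_j}}\le C_jr_j^{\alpha-\gamma_j}$, and \eqref{eq:loss} gives $\kappa^{-k}b_j^{s-t'}\to0$.

We can therefore take $b_j$ so small that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\delta_j\le\delta_{j-1}/2$ for $j\ge2$, and $M_j\delta_j^{s-t'}\le1$.
\item Each ball of step $j$ lies in $B$, in the region where $D^3u_{j-1}=D^3T^{j-1}$, and, for $j\ge2$, in a ball of step $j-1$, called its parent.
\item Lemma \ref{lem:glue}(ii) applies with $K'=\supp\nu_{j-1}$, so $u_j$ is admissible off $S$.
\item $\norm{\psi_j}_{C^{2,\gamma_j}}$ is at most $2^{-j}$ times each of the numbers $\epsilon$, $c_i$ for $i<j$, and $r_i^3$ for even $2\le i<j$. Here $c_i$ is a constant in \eqref{eq:adm} for $u_i$ and $K'=B$.
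\end{enumerate}
A \emph{pruning} of $u_j$ is obtained by keeping only the bumps in a subfamily of the balls of steps $1,\dots,j$ that is closed under taking parents. On a retained ball of step $j$, it agrees with $u_j$. There are finitely many prunings at each step. So we may require (c) for all of them, with $K'$ replaced by its part in the retained balls of step $j-1$. We also take $c_j$ valid for all of them.

\medskip
\noindent\textbf{Step 2. The limit.} By (a) and Lemma \ref{lem:mass}, $\bigcap_j\supp\nu_j$ contains a compact set $E$ of dimension $t$. Keep only the bumps whose balls meet $E$. We still write $\psi_j$ and $u_j$ for the pruned functions, and put $\psi:=\sum_j\psi_j$. The sum is locally finite off $E$, and (d) gives (ii) and the bound on $\norm\psi_{C^2}$.

Let $x\in E$ and let $j$ be even. By (A2), $D^3u_j$ is constant on $B(x,cr_j)$, with norm at least $cr_j^{\alpha-1}$. So some third difference of $u_j$ at $x$, with step comparable to $r_j$, is at least $cr_j^{2+\alpha}$, where $c$ is independent of $j$. By (d), the later terms change it by $O(r_j^3)$. A $C^{2,\alpha}$ expansion at $x$ would make this third difference $o(r_j^{2+\alpha})$. This proves (iii).

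Finally, let $K'$ be compact and disjoint from $S\cup E$. For large $j$, the retained balls of step $j+1$ stay at a fixed positive distance from $K'$. Let $x\in K'$ and $y\notin S\cup E$. If $y$ lies in none of these balls, the Hessian difference of $u+\psi$ is that of $u_j$. Otherwise $y\in B$, and by (d) the left side of \eqref{eq:adm} is at least $c_j(|x-y|-C2^{-j})$. This is at least $c_j|x-y|/2$ if $j$ is large, which proves (i).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix the parameters, $P$ and $\Lambda$ from Proposition \ref{prop:tower}. If $d(\alpha)>0$, then by \eqref{eq:d} and \eqref{eq:efficient} there is $s<\dimH K$ such that
$$(s-d(\alpha))\log G>9(1-\alpha)\log(1/\kappa).$$
Since $1<G<1/\mu$, the numbers $s$ and $t=d(\alpha)$ satisfy the hypothesis of Proposition \ref{prop:zero} if $\alpha=0$, and \eqref{eq:loss} if $\alpha>0$.

Let $K_0$ be a countable dense subset of $K$. Let $\mathcal I$ be the countable set of $\alpha\in(0,1)$ such that $d(\alpha)>0$ and $\alpha$ is rational or a discontinuity of $d$.

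\medskip
\noindent\textbf{Step 1. Construction of $u$.} If $d(0)=0$, let $u_0=P$ and $S_0=E_0=\varnothing$. Otherwise apply Proposition \ref{prop:zero} to an $s$-measure supported in $K\setminus K_0$. This gives a function $u_0$ admissible off a compact set $S_0=E_0\subset K\setminus K_0$ of dimension $d(0)$.

Enumerate the elements of $K_0$ and of $\mathcal I$ in one finite or infinite list. At stage $i\ge1$ we treat the $i$th element. We choose a point $x_i\in K\setminus S_{i-1}$ and a radius $\rho_i\le2^{-i}$ with $B(x_i,2\rho_i)\subset B_1\setminus S_{i-1}$. We then construct $u_i=u_{i-1}+\psi_i$, admissible off $S_i=S_{i-1}\cup E_i\subset K$. The function $\psi_i$ is supported in $B(x_i,\rho_i)$ and smooth off $E_i$, and its $C^{1,1}$ norm is as small as we like.

If the element is $\alpha\in\mathcal I$, then $\dimH S_{i-1}<\dimH K$. So there is an $s$-measure supported in $K\setminus(S_{i-1}\cup K_0)$. Choose $x_i$ in its support, and take $\psi_i$ and $E_i$ from Proposition \ref{prop:alpha} with $t=d(\alpha)$. We write $\alpha_i=\alpha$ in this case.

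If the element is a point of $K_0$, let $x_i$ be that point. It does not lie in $S_{i-1}$. By Lemmas \ref{lem:glue} and \ref{lem:path}, a small smooth perturbation makes the third derivatives equal to $D^3P$ near $x_i$. Using Lemma \ref{lem:glue}(ii), we then add a small rescaled copy of the function in Corollary \ref{cor:point}, centered at $x_i$. Thus $E_i=\{x_i\}$, and $D^2u_i$ oscillates at $x_i$, by an amount $h_i>0$.

In both cases we require
\begin{equation}\label{eq:small}
\norm{\psi_i}_{C^{1,1}}\le2^{-i}\rho_i^3,\qquad\norm{\psi_i}_{C^{1,1}}\le2^{-i-2}h_j\quad\text{for all previously defined }h_j.
\end{equation}
Put $u:=u_0+\sum_i\psi_i$. Then $u-u_0\in C^{1,1}$, which gives assertion (iii).

\medskip
\noindent\textbf{Step 2. The equation.} On the set $\Omega:=\R^n\setminus\bigcup_iS_i$, which has full measure, $D^2u_i$ converges to a function $H$. We have $H=D^2u$ almost everywhere, and $\cM(H(x)-H(y))\ge0$ for all $x,y\in\Omega$. Following the idea of \cite[Section 3]{Chu}, define
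$$F(M):=\inf_{y\in\Omega}\cM(M-H(y)).$$
Then $F(H(x))=0$ for $x\in\Omega$. Since $\cM$ is Lipschitz and satisfies \eqref{eq:UE}, the operator $F$ is finite and has ellipticity constants $1,\Lambda$.

Off $E_0$, the function $u$ is locally $C^{1,1}$ and solves $F(D^2u)=0$ almost everywhere. By Bony's maximum principle, such a function is a viscosity solution \cite{Lions}. At a point of $E_0$, the second difference quotients of $u$ are unbounded above and below, because $u-u_0\in C^{1,1}$. So no $C^2$ function touches $u$ there from either side, and the viscosity inequalities hold vacuously. Thus $u$ solves \eqref{eq:main}.

\medskip
\noindent\textbf{Step 3. The set $\Sing(u)$.} We have $x_i\in K$, $\rho_i\to0$ and $S_i\subset K$. So in $B_1\setminus K$ the sum defining $u$ is locally finite and its terms are smooth. By \eqref{eq:small}, $D^2u$ still oscillates at every point of $K_0$. Since $\Sing(u)$ is relatively closed, $\Sing(u)=K$. This proves (i).

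\medskip
\noindent\textbf{Step 4. The sets $\Sigma_{2,\alpha}(u)$.} The set $\mathcal N$ of points lying in infinitely many balls $B(x_i,2\rho_i)$ has dimension zero, since $\rho_i\le2^{-i}$. Let $x\notin\mathcal N$. For large $i$, the function $\psi_i$ vanishes on $B(x,\rho_i)$, so \eqref{eq:small} gives $|\psi_i(x+h)|\le2^{-i}|h|^3$ for all $h$. Hence $x\in\Sigma_{2,\alpha}(u)$ if and only if $x\in\Sigma_{2,\alpha}(u_i)$ for all large $i$.

The sets $E_i$ are disjoint, $u_0$ is smooth off $E_0$, and $\psi_i$ is smooth off $E_i$. By Propositions \ref{prop:zero} and \ref{prop:alpha}, the set $\Sigma_{2,\alpha}(u)$ therefore agrees outside $\mathcal N\cup K_0$ with
$$E_0\cup\bigcup_{\alpha_i\le\alpha}E_i.$$
Consequently,
$$\dimH\Sigma_{2,\alpha}(u)=\sup\bigl(\{d(0)\}\cup\{d(\alpha')\mid\alpha'\in\mathcal I,\ \alpha'\le\alpha\}\bigr)=d(\alpha).$$
The last equality holds because $d$ is nondecreasing, and because a point $\alpha>0$ with $d(\alpha)>0$ either lies in $\mathcal I$ or is a point of continuity approached from below by $\mathcal I$. This proves (ii).\qed

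\section{Proof of Theorem \ref{thm:low}}\label{sec:low}

\noindent\textbf{Step 1. An amplifier for every $n$ and $\Lambda$.} Let $P$ be a nondegenerate harmonic cubic form. Then $P\in\cC$. For small $\delta\in(0,1)$, put
$$g_k(x):=1+\sum_{j=0}^{k-1}\delta(1+\delta)^j\zeta(2^jx),\qquad\Phi_k:=(g_k-1)P.$$
Then $g_k=(1+\delta)^k$ on $B_{2^{-k}}$, and $|D^ig_k|\le C\delta g_k|x|^{-i}$ for $i=1,2,3$. Properties (A2) and (A3) hold with
$$G=(1+\delta)/2,\quad\mu=1/2,\quad\kappa=2^{-n},\quad Y_k=\overline B_{2^{-k-1}},\quad T_k=(1+\delta)^kP.$$

To check (A1), let $u=P+\sum_a(\Phi_k)_{a,b}$. On $B(a,b)$, put $g(x):=g_k((x-a)/b)$ and $y(x):=a+g(x)(x-a)$. Outside these balls, put $g=1$ and $y(x)=x$. Then $Dy=g(I+O(\delta))$, and $y$ is a diffeomorphism of $\R^n$, being radial and increasing in each ball. Leibniz's rule gives
$$D^2u(x)=D^2P(y(x))+\mathcal R(x),\qquad|D\mathcal R|\le C\delta g.$$
As functions of $y$, the matrix $\mathcal R$ is therefore $C\delta$-Lipschitz, and $x$ is $2$-Lipschitz. If $\delta=\delta(n,\Lambda)$ is small, then
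$$\cM\bigl(D^2u(x)-D^2u(x')\bigr)\ge c|y(x)-y(x')|\ge c|x-x'|/2.$$

\medskip
\noindent\textbf{Step 2. The first assertion.} Let $\varepsilon_1:=3n\log2/\log(1+\delta)>n$. Then \eqref{eq:d} forces $d(0)=0$. If $d(\alpha)>0$, then $1-\alpha<n/\varepsilon_1$, and so
$$\log(G\mu^{-\alpha})=\log(1+\delta)-(1-\alpha)\log2\ge\tfrac12\log(1+\delta).$$
Hence \eqref{eq:loss} holds with $t=d(\alpha)$ and some $s<\dimH K$. We now repeat Section \ref{sec:main} with $u_0=P$, omitting the stages for the points of $K_0$. All the $\psi_i$ are $C^2$, so $u\in C^2$.

\medskip
\noindent\textbf{Step 3. Dimension five.} To restore the omitted stages, we only need Corollary \ref{cor:point} for $n=5$ and large $\Lambda$. Let $P$ be Cartan's cubic form on $\R^5$. It satisfies
$$\Delta P=0,\qquad|DP|^2=9|x|^4,\qquad|D^2P|^2=126|x|^2.$$
Let $w:=P/|x|$ be the solution of \cite{NTV}, and put $H(e,s):=D^2w(e)+sD^2P(e)$ for $|e|=1$ and $s\ge0$. Chu \cite[Proposition 2.1]{Chu} proved that
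\begin{equation}\label{eq:chu}
\lambda_1\bigl(H(e,s)-H(f,t)\bigr)\ge44^{-1}|H(e,s)-H(f,t)|
\end{equation}
for all unit vectors $e,f$ and all $s,t\ge0$. We also need a lower bound for the right side. On the unit sphere,
$$D^2w=D^2P-DP\otimes e-e\otimes DP-PI+3P\,e\otimes e.$$
Using $D^2P\,DP=18e$ and $D^2P\,e=2DP$, we obtain, for all $\xi\in\R^5$,
$$\tr\bigl(H(e,s)D^2P(\xi)\bigr)=\xi\cdot v(e,s),\qquad v(e,s):=(90+126s)e+6P(e)DP(e).$$
On the unit ball, $|P|\le1$ and $D^2(P^2/2)\ge-12I$. Hence
$$\bigl(v(e,s)-v(f,t)\bigr)\cdot(e-f)\ge(90-72)|e-f|^2.$$
It follows that $|e-f|\le C|H(e,s)-H(f,t)|$. The formula for $v$ then gives
\begin{equation}\label{eq:inj}
|se-tf|\le C|H(e,s)-H(f,t)|.
\end{equation}

Let $\psi:=\eta\zeta w$ with $\eta>0$ small. Its Hessian is bounded and oscillates at $0$. On $B_{1/2}\setminus\{0\}$ we have $D^2(P+\psi)(x)=\eta H(x/|x|,|x|/\eta)$. So \eqref{eq:chu} and \eqref{eq:inj} give \eqref{eq:adm} for pairs of points in this set, once $\Lambda$ exceeds an absolute constant. For all other pairs of nonzero points, $|D^2\psi(x)-D^2\psi(y)|\le C\eta|x-y|$, which is absorbed by \eqref{eq:adm} for $P$. Thus $P+\psi$ is admissible off $\{0\}$, and the argument of Section \ref{sec:main} gives $\Sing(u)=K$.\qed

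\end{document}
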